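# Fault-Tolerant Connectivity Preservers of Digraphs Can Be Built in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-fault-tolerant preserver of a digraph is a subgraph that has the same strongly connected components after any $k$ edges fail. For fixed $k$, preservers with $O(n\log n)$ edges exist (Hoppenworth, Saranurak, and Wang, FOCS 2025). However, no near-linear time construction of a sparse preserver was known for any $k\ge2$, even for preserving only reachability from a single source.

Our main result is that for every fixed $k$, both kinds of preservers can be built in time $\tilde O(m)$ with $\tilde O(n)$ edges. The single-source algorithm is deterministic. The all-pairs algorithm reduces to it by random pivots, carrying over to digraphs an idea that Abboud, Krauthgamer, and Trabelsi (FOCS 2020) used for cut-equivalent trees.

Moreover, we attain the optimal size $O(n\log n)$ in time $\tilde O(m+n^2)$. For $k=2$, the best previous time was roughly $n^{2.69}$ (Lee and Fan, 2026).

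## 1 Introduction

Which edges of a network must be kept so that it withstands failures as well as the whole network does? Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges, and let $H$ be a spanning subgraph.

- $H$ is a *$k$-fault-tolerant ($k$-FT) reachability preserver* for a source $r$ if, for every set $F$ of at most $k$ edges, $r$ reaches the same vertices in $H-F$ as in $G-F$.
- $H$ is a *$k$-FT strong-connectivity preserver* if, for every such $F$, the graphs $H-F$ and $G-F$ have the same strongly connected components.

In undirected graphs, $O(kn)$ edges suffice and can be found in linear time [NI92]. In digraphs, linear time is known for $k=1$ [GT16, GIP20].

For general $k$, Baswana, Choudhary, and Roditty [BCR18] construct a reachability preserver with at most $2^kn$ edges in time $O(2^kmn)$. For strong connectivity, Chakraborty and Choudhary [CC20] obtained $\tilde O(k2^kn^{2-1/k})$ edges. Hoppenworth, Saranurak, and Wang [HSW25] showed that $O(k4^kn\log n)$ edges suffice, and that $O(8^kn\log^{5/2}n)$ edges can be found in time $\mathrm{poly}(2^kn)$. Very recently, Lee and Fan [LF26] proved that $\Omega(n\log n)$ edges are needed already for $k=2$. For $k=2$ they also attained this size in time $\tilde O(n^{(\omega+3)/2+\varepsilon})$.

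Thus for fixed $k$ the size is understood, but the running time is not. The following question is raised in [HSW25].

**Open Question 1.** *Can a sparse $k$-FT strong-connectivity preserver be built in near-linear time?*

Such a subgraph also preserves the $i$-edge-connected components for all $i\le k+1$. Georgiadis et al. [GKKPP26] single out fast constructions with this weaker property as an important open problem. As noted in [HSW25], even the single-source case is open.

**Open Question 2.** *Can a sparse $k$-FT reachability preserver be built in near-linear time?*

### 1.1 Our Results

We answer both questions positively for every fixed $k$, with sizes that are optimal up to polylogarithmic factors.

**Informal Theorem 1** (see Theorem 2.1 and Corollary 3.2). *Both kinds of preservers can be built in time $\tilde O(m)$ with $\tilde O(n)$ edges.*

The standard vertex-splitting reduction extends this to vertex failures. The exponent of the hidden polylogarithmic factor is $2^{O(k)}$, and we do not attain the exact optimal size in near-linear time on all inputs. We do attain it on dense graphs.

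**Informal Theorem 2** (see Theorem 4.1). *A $k$-FT strong-connectivity preserver with $O(n\log n)$ edges can be built in time $\tilde O(m+n^2)$.*

This improves the running time of [LF26] at the same size, and it applies to every fixed $k$.

**From all pairs to a single source.** Abboud, Krauthgamer, and Trabelsi [AKT20] build a cut-equivalent tree by solving single-source problems from random pivots, in auxiliary graphs of near-linear total size. Their progress comes from splitting off the smaller sides of cuts. We follow the same plan to reduce Question 1 to Question 2, losing a factor of $O(\log^2n)$ in size (Theorem 3.1). Their analysis uses the tree structure of minimum cuts, which digraphs lack [Ben95]. We argue instead that a random pivot either shrinks the smaller side or makes one failure irrelevant.

**Other ideas that we use.** Heavy paths [ST83] of a DFS tree were applied to fault-tolerant strong connectivity in [BCR19]. Our local cut procedure combines path reversal [CHILP17, FNSYY20] with the branching behind important cuts [Mar06]. Deleting small cuts scale by scale plays the role of the expander hierarchy in [HSW25].

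### 1.2 Preliminaries

Throughout, $k$ is fixed, $O(\cdot)$ hides factors that depend on $k$, and $\tilde O(\cdot)$ hides a power of $\log n$ that may depend on $k$. The input is simple and has no isolated vertices. In recursive calls, $\log n$ refers to the original input.

A *component* is a strongly connected component. Let $\mathrm{In}_F(p)$ be the set of vertices that reach $p$ after $F$ is deleted, and let $\mathrm{Out}_F(p)$ be the set that $p$ reaches. Let $\rho_G(Z)$ be the number of edges of $G$ entering $Z$. High probability means $1-n^{-c}$ for any desired constant $c$, which allows a union bound over all $F$ and all components of $G-F$.

## 2 Our Single-Source Algorithm

**Theorem 2.1.** *Let $e_k=4^{k+2}$. A $k$-FT reachability preserver with $O(n\log^{e_k}n)$ edges can be computed deterministically in time $O(m\log^{e_k}n)$.*

### 2.1 Overview

**Removing one failure.** If a path $P$ contains a failed edge, then $G-E(P)$ has fewer failures, and we would like to recurse on it. The sources of this recursive call are the vertices of $P$ that remain reachable. This set depends on $F$, and supporting arbitrary source sets can require $\Omega(n^2)$ edges.

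**Lists of sources.** Nested source sets are much cheaper. Without failures, one search forest serves all prefixes of a list of sources. We therefore compute, together with the preserver, polylogarithmically many lists such that every possible reachable set is a union of their prefixes.

**Finding the path.** We try all heavy paths of a DFS forest, each inside its own subtree. At most $k$ disjoint subtrees contain all vertices whose tree paths are damaged. A path that stays within these subtrees visits each of them only once.

### 2.2 Lists and Basic Operations

A *list* is a sequence of distinct vertices. For a family of lists $\mathcal L$ and a set $A\subseteq V$, let $\mathrm{cov}_A(\mathcal L)$ be the union of all prefixes of lists in $\mathcal L$ that are contained in $A$. We call its vertices *covered*.

An *operation* receives a graph and a list $\sigma$. It outputs a family of lists and *keeps* some edges. It has *cost* $N$ if it outputs at most $N$ lists, keeps at most $N$ edges into each vertex, and runs in time $O(N(|V|+|E|))$. We apply an operation to a family by applying it to every list. Composing operations thus multiplies their costs, up to a constant.

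Given $F$, call $A$ *closed* if no kept edge outside $F$ leaves $A$. An operation is *complete for $F$* if the following holds for every closed $A$: every vertex reachable in $G-F$ from $\mathrm{cov}_A(\sigma)$ is covered by the output.

**Lemma 2.2.** *There is an operation $\mathsf{Close}_k$ of cost $O(\log^{e_k}n)$ that is complete for every $F$ with $|F|\le k$.*

*Proof of Theorem 2.1.* Run $\mathsf{Close}_k$ on the list $(r)$, and let $H$ consist of the kept edges. Given $F$, the set $A$ of vertices reachable from $r$ in $H-F$ is closed. By completeness, every vertex reachable from $r$ in $G-F$ is covered, and hence lies in $A$. ∎

The rest of this section proves Lemma 2.2 by induction on $k$. We start with a standard tool.

**Lemma 2.3** (Selectors). *For constant $\kappa$ and $N\ge 2$, there are $O(\log^2N)$ explicit subsets of $\{1,\dots,N\}$ with the following property. For every element $h$ and every set of at most $\kappa$ other elements, some subset contains $h$ and none of the others.*

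*Proof.* Take all residue classes modulo all $q\le Q=\kappa\lceil\log_2N\rceil+2$. The product of the differences between $h$ and the other elements is nonzero, and its absolute value is at most $N^\kappa<2^{Q-1}\le\mathrm{lcm}(1,\dots,Q)$. Hence some $q\le Q$ divides none of these differences. ∎

**Lemma 2.4.** *There is an operation $\mathsf{Step}$ of cost $O(\log^2n)$ whose output includes $\sigma$ and which satisfies the following. If $|F|\le k$, $A$ is closed, $u\in\mathrm{cov}_A(\sigma)$, and $(u,y)\in E\setminus F$, then the output covers $y$.*

*Proof.* Apply Lemma 2.3 to the edges with $\kappa=k$. For each selector $E'$, build a list by scanning $\sigma$ in order. For every edge of $E'$ from the scanned vertex to a vertex not yet listed, append that vertex and keep the edge.

Consider a selector that contains $(u,y)$ and avoids $F$. Every vertex listed up to $y$ is the head of a kept edge outside $F$. The tail of that edge appears in $\sigma$ no later than $u$, so it lies in $A$. Since $A$ is closed, so does the head. ∎

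**Lemma 2.5.** *For a path $P$ and a constant $a$, there is an operation $\mathsf{Slide}$ of cost $O(\log^3n)$ whose output includes $\sigma$ and which satisfies the following. Suppose $A\cap V(P)$ is a union of at most $a+1$ subpaths, called pieces. Then every piece that meets $\mathrm{cov}_A(\sigma)$ is entirely covered by the output.*

*Proof.* Do the following for both directions of $P$ and every $\ell\le\lceil\log_2n\rceil$. Number the vertices of $P$ from $0$ in that direction, and split them into consecutive blocks $B_0,B_1,\dots$ of size $2^\ell$. The *key* of $B_g$ is the earliest position in $\sigma$ of a vertex of $B_{g-1}$. Blocks without a key are discarded. For each selector on the block indices, with $\kappa=4a+4$, output the selected blocks in increasing order of keys. Within a block, list the vertices by number.

Let $y\ne z$ lie in the same piece, with $y\in\mathrm{cov}_A(\sigma)$. Take the direction in which $y$ precedes $z$, and let $\ell$ be the highest bit in which their numbers differ. Then $y\in B_{h-1}$ and $z\in B_h$ for some $h$.

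Call $g$ *bad* if $B_{g-1}$ meets $A$ but $B_g\not\subseteq A$. In that case $B_{g-1}\cup B_g$ contains two consecutive vertices of which exactly one is in $A$. There are at most $2a+2$ such pairs, and hence at most $4a+4$ bad indices. Take a selector that contains $h$ and no other bad index.

A block $B_g$ listed before $B_h$ has a key smaller than the position of $y$, so $B_{g-1}$ meets $A$. As $g$ is not bad, $B_g\subseteq A$. The vertices of $B_h$ up to $z$ lie between $y$ and $z$, so they are in $A$ as well. Thus $z$ is covered. ∎

### 2.3 Handling Failures on a Path

**Lemma 2.6.** *Suppose Lemma 2.2 holds for $c$. For a directed path $P$ in $G$ and a constant $a$, there is an operation $\mathsf{Path}_{a,c}$ of cost $O(\log^{(a+2)(e_c+3)}n)$ that is complete for every $F$ with at most $a$ edges on $P$ and at most $c$ other edges.*

*Proof.* Keep $E(P)$. Then repeat the following $a+2$ times: apply $\mathsf{Close}_c$ in $G-E(P)$, followed by $\mathsf{Slide}$.

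Let $A$ be closed. The graph $P-F$ consists of at most $a+1$ subpaths, and $A$ meets each of them in a suffix. The nonempty suffixes are our pieces.

Let $R_0=\mathrm{cov}_A(\sigma)$. Let $R_i'$ be the set reachable from $R_{i-1}$ in $G-F-E(P)$, and let $R_i$ be the union of $R'_i$ with all pieces that meet it. By the completeness of $\mathsf{Close}_c$ and Lemma 2.5, the set $R_i$ is covered after $i$ repetitions. In particular, $R_i\subseteq A$.

Whenever $R_i\ne R_i'$, a new piece is absorbed. Hence $R_i=R_i'$ for some $i\le a+2$. No edge of $G-F-E(P)$ leaves this set. No edge of $P-F$ leaves it either, because its intersection with $P$ is a union of pieces. It therefore contains everything reachable from $R_0$ in $G-F$, and so does $R_{a+2}$. ∎

### 2.4 Full Algorithm

The operation $\mathsf{Close}_k$ first runs a DFS, starting a new tree from each unvisited entry of $\sigma$ in order. It keeps the edges of the forest. Let $\pi$ be the preorder list. For $k=0$, it outputs $\pi$ and stops.

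For $k\ge1$, join every non-leaf to a child with a largest subtree. This partitions the forest into *heavy paths*. If $t$ is the top vertex of a heavy path, let $P_t$ be that path and let $T_t$ be the vertex set of the subtree of $t$. The *level* of $t$ is the number of heavy paths above it. There are $O(\log n)$ levels, and the sets $T_t$ of one level are disjoint. We use two more operations.

- $\mathsf{Local}_{a,c}$ treats each level separately. For every top $t$ of the level, it runs $\mathsf{Path}_{a,c}$ on $G[T_t]$ and $P_t$, with the input list restricted to $T_t$. For each $i$, it concatenates the $i$-th output lists of these runs, ordering the tops by $\pi$ and treating missing lists as empty. Its cost is $O(\log n)$ times that of $\mathsf{Path}_{a,c}$.
- $\mathsf{Filter}$ numbers the tops of each level. For each level, bit position, and bit value, it forms the union of the sets $T_t$ of that level whose number has that bit value. It outputs every list obtained from the input by removing at most $k$ of these $O(\log^2n)$ unions. Its cost is $O(\log^{2k}n)$.

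If $u\notin T_t$, then one of the unions contains $T_t$ but not $u$. Thus $\mathsf{Filter}$ can remove any $k$ sets $T_t$ that avoid $u$, while retaining $u$.

A *plan* is a possibly empty sequence $(a_1,c_1),\dots,(a_q,c_q)$ of pairs of nonnegative integers such that the numbers $k_j=\max(a_j,1)+c_j$ sum to at most $k$. There are $O(1)$ plans, and always $c_j<k$. For each plan, do the following.

1. Apply $\mathsf{Filter}$ to $\{\sigma,\pi\}$.
2. For $j=1,\dots,q$, apply $\mathsf{Step}$, then $\mathsf{Local}_{a_j,c_j}$, then $\mathsf{Filter}$.

The output is the union of the resulting families.

### 2.5 Analysis

*Proof of Lemma 2.2.* Fix $F$ and a closed set $A$. Let $Q$ be a path in $G-F$ from some $s\in\mathrm{cov}_A(\sigma)$ to a vertex $v$. We must show that $v$ is covered.

Call a DFS tree *early* if its root appears in $\sigma$ no later than $s$. The early trees form a prefix of $\pi$, and their roots lie in $A$. They contain every vertex reachable from $s$, and in particular all of $Q$. For $k=0$ they are contained in $A$, and we are done.

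For $k\ge1$, consider the sets $T_t$ for which some forest edge in $F$ has its head on $P_t$. Call the inclusion-maximal ones *damaged*. There are at most $k$ damaged sets, and they are disjoint. A vertex outside them has no failure on its tree path. Since $A$ is closed,

> (∗) every vertex of an early tree lies in $A$ or in a damaged set.

By (∗) and the property of $\mathsf{Filter}$, every vertex of $Q$ outside the damaged sets is covered after step 1. So is $s$, because $\sigma$ is retained. If $v$ lies outside the damaged sets, the empty plan suffices.

Otherwise, consider the longest suffix of $Q$ that stays inside damaged sets. In a DFS forest, an edge between disjoint subtrees goes from the later subtree to the earlier one. Hence this suffix visits distinct damaged sets $T_{t_1},\dots,T_{t_q}$. It enters $T_{t_j}$ at a vertex $y_j$ and stays there until a vertex $u_j$, where $u_q=v$.

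Let $a_j$ be the number of failures on $P_{t_j}$, and let $c_j$ be the number of other failures in $G[T_{t_j}]$. If $a_j=0$, then the forest edge into $t_j$ has failed. So in all cases at least $\max(a_j,1)+c_j$ failures have their head in $T_{t_j}$, and these pairs form a plan.

We show by induction that, under this plan, $u_j$ is covered after iteration $j$.

- After $\mathsf{Step}$, the vertex $y_j$ is covered. Indeed, either $y_j=s$, or its predecessor on $Q$ is already covered and Lemma 2.4 applies.
- Restricting lists to $T_{t_j}$ leaves $y_j$ covered, and $A\cap T_{t_j}$ is closed in $G[T_{t_j}]$. By Lemma 2.6, the run for $t_j$ produces a list whose prefix up to $u_j$ lies in $A$.
- In the concatenated list, this prefix is preceded only by vertices of early trees outside $T_{t_j}$. By (∗), each of them lies in $A$ or in another damaged set. Now $\mathsf{Filter}$ removes the other damaged sets and retains $u_j$, which is therefore covered.

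It remains to bound the cost. The exponent of $\log n$ for one plan is at most
$$2k+\sum_{j=1}^q\Big(2k+3+(a_j+2)(e_{c_j}+3)\Big).$$
Since $a+2\le3\cdot4^{\max(a,1)-1}$, we have $(a_j+2)e_{c_j}\le3\cdot4^{k_j+1}$. Also $a_j+2\le3k_j$, $q\le k$, and $\sum_j4^{k_j}\le4^k$. The exponent is thus at most $3\cdot4^{k+1}+2k^2+14k\le4^{k+2}$. ∎

## 3 Algorithm for a Strong-Connectivity Preserver

A *pivot cover* of $G$ is a collection of pairs $(p,B)$, where $p\in B\subseteq V$, with the following property. For every $F$ with $|F|\le k$ and every component $C$ of $G-F$, some pair satisfies $p\in C\subseteq B$. The graphs $G[B]$ are our auxiliary graphs.

**Theorem 3.1.** *With high probability, one can compute in time $O(m\log^3n)$ a pivot cover whose auxiliary graphs have $O(n\log^2n)$ vertices and $O(m\log^2n)$ edges in total.*

**Corollary 3.2.** *With high probability, a $k$-FT strong-connectivity preserver with $O(n\log^{e_k+2}n)$ edges can be computed in time $O(m\log^{e_k+2}n)$.*

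*Proof.* For each pair $(p,B)$, apply Theorem 2.1 with source $p$ to $G[B]$ and to its reverse. Let $H$ be the union of the selected edges. If $p\in C\subseteq B$, then every vertex of $C$ reaches $p$ and is reached from $p$ in $G[B]-F$. The same therefore holds in $H-F$. ∎

### 3.1 Overview of the Algorithm

A component $C$ of $G-F$ is the intersection of two sets: the set $X$ of vertices that reach it, and the set $Y$ of vertices that it reaches. If the smaller of these has size about $b$, then a pivot in $C$ needs an auxiliary graph of size only $O(b)$. We can thus afford about $n/b$ pivots at scale $b$.

The difficulty is that $C$ may be much smaller than both $X$ and $Y$. A random pivot then falls in $X\setminus C$. We find a small cut around this pivot and delete it. Either a failure is separated from $C$, or most of $Y$ is. The heads of deleted edges also become pivots, so $C$ receives a pivot before any of its edges is lost.

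### 3.2 Enclosing a Pivot

Give the vertices positive weights $w$.

**Lemma 3.3.** *There are a constant $\beta=\beta(k)>0$ and a randomized procedure $\mathsf{Enclose}(p,b)$ with the following properties.*

1. *It either gives up or returns a set $Z$ with $w(Z)\le2b$, where $Z=\mathrm{In}_{F'}(p)$ for the set $F'$ of edges entering $Z$, and $|F'|\le k$.*
2. *If $X=\mathrm{In}_F(p)$, $|F|\le k$, and $w(X)\le b$, then with probability at least $\beta$ it returns $Z\supseteq X$ with $w(Z\setminus X)\le b/8$.*
3. *It runs in time $O(m)$. If $w(v)\ge\deg(v)$ for all $v$, it runs in time $O(b)$.*

*Proof.* Each vertex $v$ is independently *flagged* with probability $1-e^{-\gamma w(v)}$, where $\gamma=16(k+1)^2/b$. Flags are sampled when a vertex is first touched. The procedure maintains a set $Z$, initially $\{p\}$, and a graph $G'$ obtained from $G$ by reversing paths. It gives up if a flagged vertex is put in $Z$, if it makes $k+1$ reversals, or if the touched unflagged vertices weigh more than $2b$.

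1. Search backwards from $Z$ in $G'$. If the search meets a flagged vertex, reverse the path found from that vertex to $Z$, and repeat this step. Otherwise add all visited vertices to $Z$.
2. While an edge of $G$ enters $Z$ from an unblocked vertex $u$, search backwards from $u$ in $G'$, skipping $Z$. If the search meets a flagged vertex, possibly $u$ itself, *block* $u$. Otherwise add all visited vertices to $Z$.
3. Choose uniformly among the edges of $G$ entering $Z$ and one extra option, "stop". If an edge is chosen, add its tail to $Z$, unblock all vertices, and go to step 1. Otherwise return the vertices that reach $p$ in $G[Z]$.

Reversing a path that starts outside a set and ends inside it lowers the number of entering edges by one. Hence, after $j$ reversals,
$$\rho_{G'}(Z')=\rho_G(Z')-j\quad\text{for every }Z'\supseteq Z\text{ with no flagged vertex.}\tag{1}$$
Throughout step 2 we have $\rho_{G'}(Z)=0$, so $\rho_G(Z)=j\le k$. This gives property 1.

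A blocked vertex is reachable in $G'$ from a flagged one, so it stays outside $Z$ during step 2. Hence each execution of step 2 blocks at most $k$ vertices. Each return to step 1 causes a reversal, so steps 2 and 3 are executed at most $k+1$ times. In total, at most $(k+1)^2$ searches meet a flagged vertex. Step 1 runs $O(1)$ searches, and all other searches add their vertices to $Z$. The time is therefore linear in the total degree of the touched unflagged vertices, which gives property 3.

For property 2, condition on $X$ having no flagged vertex. This has probability at least $e^{-16(k+1)^2}$. Consider the *guided* execution, which ignores the weight limit and acts as follows in step 3. It stops if $X\subseteq Z$, and otherwise it chooses the first entering edge whose tail is in $X$. Such an edge exists because all of $X$ reaches $p$ within $X$.

The guided execution maintains $\rho_G(X\cup Z)\le k$. This holds initially, and step 3 does not change $X\cup Z$. When a search enlarges $Z$, no edge of $G'$ enters the new set $Z$. Thus $\rho_{G'}(X\cup Z)$ does not increase, and by (1) neither does $\rho_G(X\cup Z)$. Applying (1) once more gives $j\le k$. So the guided execution never gives up, and it returns a superset of $X$.

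When a vertex $v\notin X$ is first touched, its expected contribution to the unflagged weight is
$$w(v)e^{-\gamma w(v)}\le(1-e^{-\gamma w(v)})/\gamma.$$
The right side is $1/\gamma$ times the probability that $v$ is flagged. At most $(k+1)^2$ flagged vertices are touched. The expected touched unflagged weight outside $X$ is therefore at most $b/16$.

With probability at least $1/2$ this weight is at most $b/8$, and then the weight limit is not reached. Finally, the real execution makes the guided choices with probability at least $(k+1)^{-(k+1)}$. ∎

Let $\mathsf{Ball}(p,b)$ consist of $p$ and the outputs of $\Theta(\log n)$ runs of $\mathsf{Enclose}(p,b)$, both in the graph and in its reverse. We use it only with $w(p)\le 2b$. For heavier $p$ we discard the pair, as such a $p$ lies in no set of weight at most $b$.

**Corollary 3.4.** *The set $\mathsf{Ball}(p,b)$ has weight $O(b)$. With high probability, it contains every $\mathrm{In}_F(p)$ and $\mathrm{Out}_F(p)$ with $|F|\le k$ and weight at most $b$.*

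*Proof.* The second statement follows from property 2 and a union bound.

For the first, let $U$ be the union of all sets $\mathrm{In}_F(p)$ with $|F|\le k$ and weight at most $2b$. By property 1, $U$ contains every output of $\mathsf{Enclose}(p,b)$. Each vertex of $U$ lies in the output of $\mathsf{Enclose}(p,2b)$ with probability at least $\beta$, and that output weighs at most $4b$. Hence $w(U)\le4b/\beta$. The reverse graph is symmetric. ∎

### 3.3 Full Algorithm

Set $w(v)=\deg_G(v)+m/n$, so that $w(V)=3m$. We maintain a subgraph $G^*$ of $G$. Initially, and after every deletion, we remove from $G^*$ all edges between different components.

The scale $b$ runs through the powers of two, from the smallest one that is at least $w(V)$ down to $1$. Each scale has $\Theta(\log n)$ rounds of the following form.

1. Sample a set $S$, taking each $v$ independently with probability $\min\{1,w(v)/b\}$.
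2. For each $s\in S$, run $\mathsf{Enclose}(s,b)$ in $G^*$ and in its reverse. Mark the edges that enter the returned set in the respective graph.
3. The *pivots* are the vertices of $S$ and the heads of the marked edges. For each pivot $p$, record the pair $(p,\mathsf{Ball}(p,b))$, computed in $G^*$.
4. Delete the marked edges from $G^*$.

### 3.4 Analysis

Fix $F$ and a component $C$ of $G-F$. Until a pivot falls in $C$, no edge inside $C$ is deleted, so $C$ is a component of $G^*-F$.

Let $K$ be the component of $G^*$ that contains $C$. Let $X$ be the set of vertices that reach $C$ in $G^*-F$, and let $Y$ be the set that $C$ reaches. Then $X,Y\subseteq K$ and $X\cap Y=C$, and $X$, $Y$, and $K$ only shrink over time. Put $\mu=\min\{w(X),w(Y)\}$.

**Lemma 3.5.** *Suppose a round at scale $b$ starts with $b/2<\mu\le b$, and no pivot has yet fallen in $C$. With constant probability, at least one of the following happens:*

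- *a pivot falls in $C$;*
- *the number of edges of $F$ with both ends in $K$ decreases;*
- *$\mu$ drops to at most $b/2$.*

*Proof.* By symmetry, assume $w(X)=\mu$. If $w(C)>b/4$, then $S$ meets $C$ with probability at least $1-e^{-1/4}$.

Otherwise $w(X\setminus C)>b/4$, and with the same probability $S$ contains a vertex $s\in X\setminus C$. The set $X_s=\mathrm{In}_F(s)$, taken in $G^*$, is contained in $X$ and is disjoint from $C$. Since $s\in K$, some path from $C$ to $s$ lies in $K$. It enters $X_s$ through an edge $f\in F$.

With probability at least $\beta$, step 2 returns a set $Z\supseteq X_s$ with $w(Z\setminus X_s)\le b/8$. Suppose that no pivot falls in $C$. After step 4 no edge enters $Z$, so the new component $K'$ of $C$ is either disjoint from $Z$ or contained in it.

In the first case, the head of $f$ is not in $K'$. In the second case, the new set $Y$ lies in $Y\cap Z\subseteq C\cup(Z\setminus X)$, which weighs at most $b/4+b/8$. ∎

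*Proof of Theorem 3.1.* We claim that with high probability, at the start of each scale $b$, either $\mu\le b$ or a pivot has fallen in $C$. This is trivial for the first scale. The second outcome of Lemma 3.5 can occur at most $k$ times. Hence, by a Chernoff bound, $\Theta(\log n)$ rounds yield the first or the third outcome, which establishes the claim for the next scale.

Since $\mu\ge1$, the last scale cannot end with $\mu\le 1/2$. So a pivot does fall in $C$. When the first such pivot $p$ is recorded, one of $X=\mathrm{In}_F(p)$ and $Y=\mathrm{Out}_F(p)$ weighs at most $b$. By Corollary 3.4, $C\subseteq\mathsf{Ball}(p,b)$. A union bound over $F$ and $C$ shows that the recorded pairs form a pivot cover.

A round has at most $(2k+1)|S|$ pivots, and the expectation of $b|S|$ is at most $3m$. The samples are independent and $b\le6m$. By a Chernoff bound, the recorded sets have total weight $O(m\log^2n)$ with high probability.

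A set $B$ has at most $w(B)\,n/m$ vertices and spans at most $w(B)$ edges, which gives the size bounds. Each pivot takes time $O(b\log n)$, and each round takes $O(m)$ additional time. ∎

## 4 Algorithm for an Optimal-Size Preserver

**Theorem 4.1.** *With high probability, a $k$-FT strong-connectivity preserver with $O(n\log n)$ edges can be computed in time $\tilde O(m+n^2)$.*

The second logarithm in Theorem 3.1 comes from repeating each scale. We avoid it by deleting only cuts with two large sides, and by hitting all large components with a constant number of pivots. For the latter we use three known facts.

- **Anti-isolation** ([PW18]; this bound is from [HSW25]). Let $F_1,\dots,F_r$ have size at most $\kappa$. If $p$ reaches $t_j$ in $G-F_i$ exactly when $i=j$, then $r\le2^\kappa$.
- **$\varepsilon$-nets** [HW87]. For a set family of bounded VC-dimension and a constant $\varepsilon>0$, a random sample of a suitable constant size meets all members of density at least $\varepsilon$, with probability at least $1/2$.
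- **Important cuts** ([Mar06]; see [CFK+15, Chapter 8]). Given $N\subseteq V$ and $p\notin N$, one can list in linear time at most $4^k$ sets $Z\ni p$ with $Z\cap N=\emptyset$ and $\rho(Z)\le k$, such that every $\mathrm{In}_F(p)$ that avoids $N$ and has $|F|\le k$ lies in one of them.

**Lemma 4.2.** *Let $K$ be a strongly connected digraph with $n'$ vertices and $m'$ edges. With high probability, one can find in time $O(n'(n'+m')\log n)$ a set of $O(1)$ vertices that meets every component of size at least $n'/8$ of every graph $K-F$ with $|F|\le k$.*

*Proof.* Let $\mathcal C$ be the family of all components of all graphs $K-F$ with $|F|\le2k$.

For fixed $p$, anti-isolation bounds the VC-dimension of the sets $\mathrm{Out}_F(p)$ by $4^k$, and likewise for the sets $\mathrm{In}_F(p)$. Their pairwise intersections therefore have bounded VC-dimension too. If $\mathcal C$ shatters a set $Q\ni p$, then these intersections shatter $Q\setminus\{p\}$. Thus $\mathcal C$ has bounded VC-dimension. With probability at least $1/2$, a constant-size sample $N$ meets all its members of size at least $n'/8$.

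We test $N$ as follows. For every $p\notin N$ and every partition $N=N_1\sqcup N_2$, list the important sets $Z_1$ for $(N_1,p)$ in $K$, and the important sets $Z_2$ for $(N_2,p)$ in its reverse. Reject $N$ if the component of $p$ in some $K[Z_1\cap Z_2]$ has size at least $n'/8$.

That component avoids $N$. It also belongs to $\mathcal C$, as we can delete the edges entering $Z_1$ and those leaving $Z_2$. Hence $N$ is accepted with probability at least $1/2$.

Conversely, suppose $N$ misses a component $C$ of $K-F$, where $|F|\le k$ and $|C|\ge n'/8$. Take $p\in C$ and $N_1=N\setminus\mathrm{In}_F(p)$. Then $N_2$ avoids $\mathrm{Out}_F(p)$, so $C\subseteq Z_1\cap Z_2$ for some listed pair, and $N$ is rejected. We resample until a set is accepted. ∎

*Proof of Theorem 4.1.* A preserver of a preserver is again a preserver. By Corollary 3.2 we may thus assume that $m=\tilde O(n)$. Use unit weights, and replace the rounds of scale $b$ in Section 3.3 by two steps.

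1. From every vertex $s$, run $\mathsf{Enclose}(s,b)$ a total of $\Theta(\log n)$ times in each direction, one run after another. Suppose a run returns $Z$, and let $K$ be the current component of $s$. If both $Z$ and $K\setminus Z$ have at least $b/8$ vertices, record $(p,\mathsf{Ball}(p,b))$ for the head $p$ of each edge of the cut, and then delete these edges.
2. For every component $K$ of $G^*$, apply Lemma 4.2, and record $(p,K)$ for each returned vertex $p$.

*Size.* Each deletion lowers $\sum_K\max\{|K|-b/8,0\}$ by at least $b/8$. So a scale has at most $8n/b$ deletions, and by Corollary 3.4 step 1 records sets of total size $O(n)$. So does step 2. Over all scales, the total is $O(n\log n)$.

*Correctness.* We use the notation and the invariant of Section 3.4. Suppose that scale $b$ starts with $|X|\le b$; the case $|Y|\le b$ is symmetric. Assume for contradiction that the scale ends with $\mu>b/2$ and with no pivot in $C$.

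With high probability, some run from a fixed $s\in C$ returns $Z\supseteq X$ with $|Z\setminus X|\le b/8$. Here $|Z|>b/2$. So either the cut is deleted and the component of $C$ then lies inside $Z$, or $|K\setminus Z|<b/8$. In both cases, the component of $C$ afterwards has at most $b/4$ vertices outside $X$.

It follows that this component has at most $5b/4$ vertices, and that $b/2<|Y|\le|C|+b/4$. Thus $C$ contains more than one eighth of it, and step 2 places a pivot in $C$, a contradiction.

So the invariant holds. As before, the first pivot that falls in $C$ is recorded with a set containing $C$, and we obtain a pivot cover.

*Running time.* There are $\tilde O(n)$ runs of $\mathsf{Enclose}$ and recomputations of components, each taking time $O(m)$. Lemma 4.2 takes time $\tilde O(mn)$ in total.

Finally, we argue as in Corollary 3.2, using the algorithm of [BCR18] in place of Theorem 2.1. On $G[B]$ it selects $O(|B|)$ edges in time $O(|B|m)$. This yields $O(n\log n)$ edges in time $\tilde O(mn)=\tilde O(n^2)$. ∎
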